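\documentclass[a4paper,11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pl}{\mathbb{P}^1}
\newcommand{\px}{(p\in X)}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\title{$\Z/2\Z$-Equivariant smoothings of cusps by gluing two cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

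\begin{abstract}
Let $\px$ be a cusp singularity with an antisymplectic involution whose only fixed point is $p$. Simonetti proved that it has an equivariant smoothing whenever its dual cycle bounds a Looijenga pair with a matching involution, free on the interior. Her proof goes through the mirror family of Gross, Hacking and Keel. We give a direct proof. Half of the Looijenga pair yields a log del Pezzo surface. Two copies of the anticanonical cone over this surface, glued by an explicit involution, contract to an equivariant deformation of the cusp. Its general fibre has at worst rational double points, and a perturbation removes them.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A normal complex surface singularity $\px$ is a \emph{cusp} when its minimal resolution replaces $p$ by a cycle $E$ of rational curves. Cusps come in dual pairs, and we write $D$ for the exceptional cycle of the dual of $\px$. An involution $\iota$ of $\px$ is \emph{antisymplectic} if it changes the sign of a generator of $\omega_X$. When such an involution fixes only $p$, the quotient is a rational log canonical singularity, called a quotient cusp. Its $\mathbb Q$-Gorenstein smoothings, which are the ones relevant to moduli of stable surfaces \cite{KSB88}, come from \emph{equivariant smoothings} of $X$. These are the one-parameter smoothings to which $\iota$ extends, acting trivially on the base.

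Without the involution, smoothability is governed by \emph{Looijenga pairs}, that is, smooth projective rational surfaces $Y$ with a cycle of rational curves in $|-K_Y|$. A cusp is smoothable exactly when $D$ is the boundary of such a pair. Looijenga \cite{L81} proved necessity. Sufficiency is due to Gross, Hacking and Keel \cite{GHK15}, and Engel \cite{En18} gave a second proof, building on work of Friedman and Miranda \cite{FM83}. Our subject is the following equivariant form of sufficiency.

\begin{theo}[{Simonetti \cite[Theorem 0.2]{Si22}}]\label{main}
Let $\iota$ be an antisymplectic involution of a cusp $\px$, free on $X\setminus\{p\}$. Suppose that the dual cycle is the boundary of a Looijenga pair $(Y,D)$ with an involution $j$ that reverses the orientation of $D$, acts on $D$ by the reflection induced by $\iota$, and is free on $Y\setminus D$. Then $\px$ has an equivariant smoothing.
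\end{theo}

Simonetti lifts $j$ to the mirror family of $(Y,D)$ and studies the fixed locus in its base. This rests on the main constructions of \cite{GHK15}: the scattering diagram defined by Gromov--Witten invariants, the family of cusps and its thickenings, and the proof that the general fibre is smooth. Park and Shin \cite{PS26} have proved the converse of Theorem \ref{main}, quoting \cite{Si22} for the direction above. Jiang \cite{J23} adapts Engel's method to group actions whose quotient is again a cusp, which excludes $\iota$.

The proof given here uses no mirror symmetry and no smoothing theorem for normal crossing surfaces. It does not use the non-equivariant theorem, or any result of \cite{Si22}. Label the components of $D$ by $\Z/2m\Z$ so that the reflection is $D_i\mapsto D_{-i}$, and put $d_i=-D_i^2$. Theorem \ref{main} is the combination of two statements.

\begin{theo}\label{half}
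If $(Y,D,j)$ is as in Theorem \ref{main}, then there is a Looijenga pair whose boundary has the cycle of negative self-intersections
\begin{equation}\label{halfcycle}
\bigl(0,\ \tfrac12 d_0,\ d_1,\ \dots,\ d_{m-1},\ \tfrac12 d_m\bigr).
\end{equation}
\end{theo}

\begin{theo}\label{smooth}
If there is a Looijenga pair with cycle \eqref{halfcycle}, then $\px$ has an equivariant smoothing.
\end{theo}

The idea behind Theorem \ref{smooth} is this. Modifying the boundary turns the pair into a log del Pezzo surface $S$ with a nodal anticanonical curve $G$. On the anticanonical cone over $S$, the curve $G$ defines a function $t$. Along the line over the node, with coordinate $z\neq0$, the cone has equation $xy=t^\ell$. We glue two copies of the cone by
$$(x,y,z,t)\longmapsto(-x,-y,1/z,t).$$
The two lines close up to a $\pl$. Contracting it gives a deformation of $X$, and exchanging the copies extends $\iota$.

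Several ingredients have earlier sources. The ruling used to prove Theorem \ref{half} was found by Simonetti \cite[Theorem 0.4]{Si22} through the minimal model program of $Y/j$; we obtain it from the Lefschetz formula. The triangulation criterion of \cite[Theorem II]{PS26} is a numerical counterpart of \eqref{halfcycle}. The lattice vectors attached to the boundary in Section \ref{dp} describe the affine manifold of \cite{GHK15}. Smoothing by sweeping out a cone is Pinkham's method \cite{P74}, applied in \cite{Si22} to simple elliptic singularities. Here it deforms a degenerate cusp, a kind of singularity shown to be smoothable by Stevens \cite{St95}. Deforming a partial resolution, possibly non-normal, and then contracting is the strategy of \cite{KSB88} and \cite{K91}. What we add is the choice of $S$ and the gluing.

Section 1 collects the lattice data of $(X,\iota)$. Section 2 proves Theorem \ref{half} and constructs $S$. Section 3 proves Theorem \ref{smooth}. The classical results we need are recalled where they are used.

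\section{Cusp singularities}

\subsection{Involutions of a cycle}
The two lemmas of this subsection are known, see \cite{NW03} and \cite[Section 1.2]{Si22}. We include their short proofs.

\begin{lem}\label{cycle}
Let $g$ be an involution of a smooth surface that preserves a cycle $F$ of rational curves, reverses its orientation, and has no fixed point off $F$.
\begin{itemize}
\item[i.] The components can be labelled cyclically by $\Z/2k\Z$, with $k\geq1$, so that $g(F_i)=F_{-i}$. There are exactly four fixed points, two on $F_0$ and two on $F_k$.
\item[ii.] Every invariant smooth rational curve has even self-intersection.
\end{itemize}
\end{lem}

\begin{proof}
At a fixed node $g$ would exchange the two branches, and so would fix a curve not contained in $F$. Hence the reflection of the dual graph passes through two vertices. On each of the corresponding components $g$ exchanges the two nodes, so it has two fixed points there. This gives (i). The fixed points are isolated, so $dg=-1$ at each. Thus $g$ acts on the normal bundle of an invariant $\pl$ with the same sign over both fixed points, which forces its degree to be even.
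\end{proof}

Let $\tilde X\to X$ be the minimal resolution, so that $\omega_{\tilde X}\cong\cO(-E)$. Residues identify $\omega_X/\mathfrak m_p\omega_X$ with $H_1(E,\C)$. Hence an involution is antisymplectic exactly when it reverses the orientation of $E$. From now on $\iota$ is antisymplectic and free off $p$. We label $E$ by $\Z/2k\Z$ as in Lemma \ref{cycle} and put $e_i=-E_i^2$. Then $e_{-i}=e_i$, and $e_0,e_k$ are even.

\begin{lem}\label{taut}
The numbers $e_0,\dots,e_k$ determine $(X,\iota)$ up to isomorphism.
\end{lem}

\begin{proof}
Resolving the four $A_1$ points of $\tilde X/\iota$ gives a resolution of $Z=X/\iota$. Its exceptional locus is a chain of rational curves with negative self-intersections $\frac12e_0+1,e_1,\dots,e_{k-1},\frac12e_k+1$, with two $(-2)$-curves attached at each end. A singularity with such a graph is determined by the graph (\cite{La73}, see also \cite{NW03}). Multiplication by an anti-invariant generator of $\omega_X$ identifies the odd functions on $X$ with $\omega_Z$. So $X\to Z$ is the index one cover, which is unique for an analytic germ, and $\iota$ is its deck transformation.
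\end{proof}

\subsection{The dual cycle}\label{lattice}
We recall the toric description of duality \cite[Chapter III]{L81}. Let $N=\Z^2$, and write $\langle a,b\rangle$ for the cone spanned by $a$ and $b$. Define $v_i\in N$, for $i\in\Z$, by
$$v_0\wedge v_1=1,\qquad v_{i-1}+v_{i+1}=e_iv_i.$$
The cones $\langle v_i,v_{i+1}\rangle$ fill the interior of $\langle w_1,w_2\rangle$, where $w_1,w_2$ are eigenvectors of the monodromy $v_i\mapsto v_{i+2k}$ and $w_1\wedge w_2>0$. Let $C'$ be the interior of $\langle w_2,-w_1\rangle$. List counterclockwise the lattice points $u_i$ on the boundary of the convex hull of $C'\cap N$. Their orbits under the monodromy index the components of $D$, and
$$u_i\wedge u_{i+1}=1,\qquad u_{i-1}+u_{i+1}=d_iu_i.$$

The reflections $B\colon v_i\mapsto v_{-i}$ and $B'\colon v_i\mapsto v_{2k-i}$ exchange the rays of $w_1$ and $w_2$, and $B'B$ is the monodromy. So $-B$ and $-B'$ preserve $C'$ and define the same reflection of $D$. This is the \emph{reflection induced by $\iota$}; it is the one described through self-intersection numbers in \cite[Remark 1.8]{Si22}. Put
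\begin{equation}\label{bases}
v=v_0,\qquad u=v_1-\tfrac12e_0v_0,\qquad v'=v_k,\qquad u'=\tfrac12e_kv_k-v_{k-1}.
\end{equation}
Then $(v,u)$ and $(v',u')$ are positive bases of $N$, in which $B$ and $B'$ respectively have matrix $\mathrm{diag}(1,-1)$. We denote the dual bases of $M=\Hom(N,\Z)$ by $(v^*,u^*)$ and $(v'^*,u'^*)$. Define $A\in\mathrm{SL}(N)$ by
$$Av'=-v,\qquad Au'=-u,$$
and let $c$ be the primitive vector in the direction of $-(v+v')$.

\begin{lem}\label{vectors}
\begin{itemize}
\item[i.] The $u_i$ can be indexed so that $u_0=u'$ and $u_m=u$, with $m\geq1$. Then $D$ has length $2m$, its reflection is $D_i\mapsto D_{-i}$, and
$$v'+u_1=\tfrac12d_0u_0,\qquad u_{m-1}-v=\tfrac12d_mu_m.$$
\item[ii.] There is an integer $\ell>0$ with $Ac=c+\ell v$ and $A^{-1}c=c+\ell v'$. The vector $A^{-1}c$ is interior to $\langle v',-v\rangle$.
\end{itemize}
\end{lem}

\begin{proof}
Scale $w_1,w_2$ so that $v=w_1+w_2$. Then $v',u',u$ are positive multiples of $w_1+\lambda w_2$, $\lambda w_2-w_1$, $w_2-w_1$ for some $\lambda>1$. So $u,u'\in C'$, and $v,v',u',u$ lie in this order in $\langle v,u\rangle$.

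The map $-B$ reverses the sequence $(u_i)$. It is the identity modulo $2$, so it cannot exchange two consecutive terms. Hence it fixes a term, which must be $u$. Likewise $u'$ is a term, so we may write $u'=u_0$ and $u=u_m$ with $m\geq1$. Now $-B'u_i=u_{-i}$ and $-Bu_i=u_{2m-i}$, which gives the length and the reflection. Since $u_0\wedge u_1=1$, we have $u_{\pm1}=au'\mp v'$ for some $a$, and then $2a=d_0$. The second relation is proved in the same way.

In the basis $(v,u)$ the matrix of $-A^{-1}$ has positive entries. If $\tau>0$ is its trace, then $A+A^{-1}=-\tau$. Hence $Av=v'-\tau v$ and $A^{-1}v'=v-\tau v'$, so that
$$A(v+v')=(v+v')-(\tau+2)v,\qquad A^{-1}(v+v')=(v+v')-(\tau+2)v'.$$
This gives both formulas in (ii), and $\ell$ is an integer because $v$ is primitive. It also shows that $A^{-1}c$ is a positive multiple of $(\tau+1)v'-v$.
\end{proof}

\section{Looijenga pairs}

\subsection{Halving a pair with an involution}
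In this subsection $(Y,D)$ is any Looijenga pair with an involution $j$ that reverses the orientation of $D$ and is free off $D$. The invariant components are $D_0$ and $D_m$. A $(-1)$-curve is either a component of $D$ or meets $D$ once transversally, so contracting it gives another Looijenga pair.

\begin{lem}\label{ruling}
There is a $j$-invariant ruling $Y\to\pl$ of which $D_0$ and $D_m$ are sections.
\end{lem}

\begin{proof}
The equivariant minimal model program for a rational surface contracts orbits of disjoint $(-1)$-curves until the invariant part of the Picard group has rank at most two \cite[Section 2.2]{KM98}. Let $(\bar Y,\bar D)$ be the result. By Lemma \ref{cycle}(ii), each step contracts two disjoint curves exchanged by $j$. So $D_0$ and $D_m$ survive, and the hypotheses on $j$ persist.

There are four fixed points, so by the Lefschetz formula $j$ has trace $2$ on $\Pic\bar Y$. Therefore $\Pic\bar Y$ has rank two and $j$ acts trivially on it. Thus $\bar Y$ is a Hirzebruch surface $\mathbb F_a$, and its rulings are invariant.

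One of $\bar D_0,\bar D_m$ is a section of a ruling. If $a=0$, this holds for every smooth rational curve, by the genus formula. If $a>0$, the negative section $\sigma$ is invariant. Then $a$ is even, so $\sigma\cdot\bar D=2-a\leq0$. But $\sigma$ contains a fixed point, so it meets $\bar D$. Hence $\sigma$ is an invariant component of $\bar D$.

Since $\bar D$ has degree two on the fibres, it has exactly one other horizontal component. This is an invariant section, so it is the other one of $\bar D_0,\bar D_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{half}]
If $m=1$, blow up both nodes of $D$. This changes \eqref{halfcycle} into $(0,\frac12d_0+1,1,\frac12d_1+1)$, and the $(-1)$-curve can be contracted at the end. So assume $m\geq2$.

The sections $D_0,D_m$ of Lemma \ref{ruling} are then disjoint. The chains $H=D_1+\dots+D_{m-1}$ and $jH$ lie in fibres, and these fibres are distinct because they meet $D_0$ at different points. An invariant fibre therefore meets $D$ only at its points on $D_0$ and $D_m$. These are fixed points, and smooth points of the fibre. A $(-1)$-curve in that fibre would pass through one of them and be invariant, contradicting Lemma \ref{cycle}. So the reducible fibres come in pairs exchanged by $j$.

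Every reducible fibre $f$ can be blown down to a smooth one while keeping $D_0$ and $D_m$ disjoint. Indeed, a $(-1)$-curve of $f$ that meets both sections has multiplicity one. Then $K_Y\cdot f=-2$ provides a second $(-1)$-curve in $f$, which meets neither.

Do this to one fibre from each pair, leaving the fibre of $H$ untouched. We get a pair $(Y',L+D_0+H+D_m)$, where $L$, the image of $jH$, is a smooth fibre. Performing the $j$-conjugate contractions as well would give a Hirzebruch surface with two disjoint sections, on which $D_0^2+D_m^2=0$. By symmetry,
$$D_0^2+D_m^2=-\tfrac12(d_0+d_m)\quad\text{on }Y'.$$
Blowing up one of the two nodes on $L$ and contracting the strict transform of $L$ changes $(D_0^2,D_m^2)$ by $\pm(1,-1)$. As $d_0$ and $d_m$ are even, finitely many such steps give \eqref{halfcycle}.
\end{proof}

\subsection{A log del Pezzo surface}\label{dp}
We return to the notation of Section \ref{lattice}. Let $\T=N\otimes\C^*$, with characters $\chi^\mu$ for $\mu\in M$. A meromorphic function of order $a$ along a smooth curve has a \emph{leading term}, which is a meromorphic function on the normal bundle, homogeneous of degree $a$.

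\begin{prop}\label{delpezzo}
Suppose that there is a Looijenga pair with cycle \eqref{halfcycle}. Then there are a normal projective surface $S$, an irreducible ample curve $G\in|-K_S|$ and a point $o\in G$ with the following properties.
\begin{itemize}
\item[i.] The surface $S$ is smooth along $G\setminus\{o\}\cong\C^*$, and has at worst rational double points off $G$.
\item[ii.] At $o$, the pair $(S,G)$ is analytically isomorphic to the toric surface of the cone $\langle c,Ac\rangle$ with its boundary. We write $\xi^\mu$ for the monomials of this chart, and name the two branches of $G$ after $c$ and $Ac$.
\item[iii.] The normal bundle of $G\setminus\{o\}$, minus its zero section, can be identified with $\T$, with scalars acting through the one-parameter subgroup $c$. Under this identification the leading term of $\xi^\mu$ is $\chi^\mu$ on the branch $c$ and $\chi^{\mu\circ A}$ on the branch $Ac$, up to a unit in the local ring of the branch at $o$.
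\end{itemize}
\end{prop}

\begin{proof}
Let $L,D_0,\dots,D_m$ be the boundary components of the given pair. Attach to them the vectors $v',u_0,\dots,u_m$, and extend this list in both directions by powers of $A$:
$$\dots,\ v',\ u_0,\ \dots,\ u_m=u,\ Av'=-v,\ Au_0=-u,\ \dots$$
Consecutive vectors form positive bases. By Lemma \ref{vectors}(i), the two neighbours of each vector add up to that vector times the corresponding entry of \eqref{halfcycle}. These properties survive the blowup of a node, if we insert the sum of the two adjacent vectors and its translates under $A$.

The vectors from $v'$ to $-v$ subdivide $\langle v',-v\rangle$, which contains $A^{-1}c$ in its interior. So after finitely many such blowups $A^{-1}c$ is on the list, and hence so is $c$. We now have a smooth surface with boundary components $G_i$, $i\in\Z/n\Z$, and vectors $c_i$, $i\in\Z$, such that
$$c_0=c,\qquad c_{i+n}=Ac_i,\qquad c_{i-1}+c_{i+1}=-G_i^2\,c_i.$$
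The list turns by less than $\pi$ from $A^{-1}c$ to $-v$, and by less than $\pi$ from $-v$ to $c$. Since $A^{-1}c\wedge c=\ell\,v'\wedge c>0$, the total is less than $\pi$. Applying $A$, we see that $c_0,\dots,c_n$ subdivide the strictly convex cone $\langle c,Ac\rangle$.

The chain $G_1+\dots+G_{n-1}$ is therefore negative definite, and contracts to a rational singularity (or a smooth point) $o$. Near the chain, write $G_0$ and $G_n$ for the two branches of the remaining component. For $\mu\in M$ the divisor $\sum_{i=0}^n\mu(c_i)G_i$ has degree zero on each curve of the chain. By rationality it is the divisor of a meromorphic function $\xi^\mu$, which we take multiplicative in $\mu$. These functions define a map to the toric surface with rays $c_0,\dots,c_n$. It is bijective on the chain and a local isomorphism along it. This gives (ii).

The normal bundle of $G_0$ is the toric surface with rays $c_{-1},c_0,c_1$. Its boundary consists of the zero section and the fibres over the two nodes. At the first node, the leading term of $\xi^\mu$ has orders $\mu(c_0)$ and $\mu(c_1)$ along the zero section and the fibre. At the second node the orders are $\mu(c_n)=\mu(Ac_0)$ and $\mu(c_{n-1})=\mu(Ac_{-1})$. This gives (iii).

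Contracting curves on a projective surface to rational singularities preserves projectivity \cite{A62}. Contract the chain, and let $G$ be the image of $G_0$. For large $a$ the divisor $aL+D_0$ has positive square. Its total transform pushes forward to a multiple of $G$, so $G^2>0$. By the Hodge index theorem and adjunction, the curves disjoint from $G$ form a negative definite configuration of $(-2)$-curves. Contract these too, and call the result $S$. Then (i) holds, and $G$ is ample by Nakai's criterion.
\end{proof}

\section{Deformation theory}

In this section we assume that a pair with cycle \eqref{halfcycle} exists, and take $(S,G)$ from Proposition \ref{delpezzo}.

\subsection{The anticanonical cone}
Put
$$R=\bigoplus_{r\geq0}H^0(S,\cO_S(rG))\,t^r,\qquad \cV=\Spec R,$$
and let $0\in\cV$ be the vertex. The function $t\colon\cV\to\C$ is flat, and its nonzero fibres are isomorphic to $S\setminus G$. Let $V$ be the zero fibre. Let $Q\supset\T$ be the affine toric surface of the cone $\langle v,v'\rangle$, with boundary lines $\Lambda_v$ and $\Lambda_{v'}$.

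\begin{prop}\label{cone}
\begin{itemize}
\item[i.] The surface $V$ is obtained from $Q$ by identifying $\Lambda_v$ and $\Lambda_{v'}$ with one line $\Lambda=\Spec\C[z]$. That is, $R/tR$ is the ring of functions on $Q$ that restrict to the same polynomial in $z$ on both lines.
\item[ii.] A neighbourhood of $\Lambda\setminus\{0\}$ in $\cV$ is isomorphic to a neighbourhood of the $z$-axis in
$$\{(x,y,z,t)\in\C^4 : xy=t^\ell,\ z\neq0\}.$$
On $Q$, we have $x=\chi^{v^*}$ near $\Lambda_v\setminus\{0\}$ and $y=\chi^{v'^*}$ near $\Lambda_{v'}\setminus\{0\}$, in each case up to a unit that is constant on the line.
\end{itemize}
\end{prop}

\begin{proof}
As $G$ is ample, $\cV\setminus\{0\}=\Spec_S\bigoplus_{r\in\Z}\cO_S(rG)t^r$. So the part of $V\setminus\{0\}$ over $G\setminus\{o\}$ is $\T$. If $f$ has order $-r$ along $G$, then $ft^r$ restricts there to the leading term of $f$.

Over a neighbourhood of $o$, the space $\cV\setminus\{0\}$ is toric. Its regular monomials are the $\xi^\mu t^r$ with $\mu(c)+r\geq0$ and $\mu(Ac)+r\geq0$. Put
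$$x=\xi^{v^*}t^{-v^*(c)},\qquad z=\xi^{u^*}t^{-u^*(c)},\qquad y=t^\ell/x.$$
Since $Ac=c+\ell v$, the regular monomials are the $x^az^bt^h$ with $h\geq0$ and $h+\ell a\geq0$. They are generated by $x,y,z^{\pm1},t$. This is the chart in (ii), and the $z$-axis is the fibre over $o$.

In this chart $V$ has two sheets. The sheet $y=0$ lies over the branch $c$, and the sheet $x=0$ over the branch $Ac$. We have $v^*\circ A=-v'^*$ and $u^*\circ A=-u'^*$. So Proposition \ref{delpezzo}(iii) gives, up to units on the branches,
$$(x,z)=(\chi^{v^*},\chi^{u^*})\ \text{ on the first sheet},\qquad (y,z)=(\chi^{v'^*},\chi^{-u'^*})\ \text{ on the second}.$$
The right-hand sides are the standard coordinates of $Q$ along $\Lambda_v\setminus\{0\}$ and $\Lambda_{v'}\setminus\{0\}$.

To control the units, take $\mu$ primitive with $\mu(c)=0$ and $\mu(v)=-\mu(v')>0$. Then $\chi^\mu$ and $\chi^{-\mu}$ are local parameters at $o$ on the branches $c$ and $Ac$. They vanish on $\Lambda_v$ and $\Lambda_{v'}$ respectively. Hence the units extend across the punctured lines and are constant on them. It follows that $V\setminus\{0\}$ is $Q\setminus\{0\}$ with the two punctured lines glued, by the coordinate $z$, to a curve of normal crossings.

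It remains to treat the vertex. Since $Q$ is normal, the ring described in (i) is
$$H^0(V\setminus\{0\},\cO)=\bigoplus_{r\in\Z}H^0\bigl(S,\cO_S(rG)/\cO_S((r-1)G)\bigr),$$
and it contains $R/tR$. The character $\chi^\mu$ has degree $-\mu(c)$, and $-c$ is interior to $\langle v,v'\rangle$. So in degrees $r\leq0$ this ring contains only the constants. On a projective surface with quotient singularities, Kawamata--Viehweg vanishing says that $H^1(K_S+F)=0$ for every ample Weil divisor $F$ \cite[Section 2.5]{KM98}. Taking $F=rG$ gives $H^1(S,\cO_S((r-1)G))=0$ for $r\geq1$. So the two rings agree in positive degrees as well.
\end{proof}

\subsection{Gluing two cones}

\begin{prop}\label{glue}
There is an equivariant deformation $t\colon\cX\to(\C,0)$ of $(X,\iota)$ whose nonzero fibres have at worst rational double points and contain no fixed point.
\end{prop}

\begin{proof}
\emph{The gluing.} For small $\varepsilon$, the set
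$$\cU=\{|x|<\varepsilon,\ |y|<\varepsilon,\ \tfrac12<|z|<2\}\subset\cV$$
is relatively compact in the chart of Proposition \ref{cone}. Its closure is preserved by the involution
$$g(x,y,z,t)=(-x,-y,1/z,t).$$
Remove from $\cV$ the compact set $\partial\cU\cap\{|z|\geq1\}$, and glue two copies of what remains along $\cU$ by $g$. The resulting space $\cW$ is Hausdorff, because for every $q\in\partial\cU$ one of $q$ and $g(q)$ has been removed.

The function $t$ is defined and flat on $\cW$. Its fibres $W_a$ with $a\neq0$ have at worst rational double points. Exchanging the copies is an involution $\iota'$ of $\cW$ that preserves $t$. Its only fixed points are $(0,0,\pm1,0)$, so it is free on $W_a$ for $a\neq0$. The two discs $\{|z|<2\}\subset\Lambda$ glue to an invariant curve $\Gamma\cong\pl$. From now on $\cW$ and its zero fibre $W$ are germs along $\Gamma$.

\smallskip
\emph{The zero fibre.} The normalization of $W$ is glued from open subsets of two copies of $Q$. Resolve both by the subdivision $v_0,\dots,v_k$ of $\langle v,v'\rangle$, obtaining $\eta\colon\tilde W\to W$. The map $g$ preserves each sheet of $V$. So the two discs in $\Lambda_v$ glue to a smooth rational curve $E_0$, and those in $\Lambda_{v'}$ glue to a smooth rational curve $E_k$. Together with the two exceptional chains they form a cycle $E=\eta^{-1}(\Gamma)$. The involution $\iota'$ reflects it by $E_i\mapsto E_{-i}$ and is free off $E$. By construction $E_{\pm i}^2=-e_i$ for $0<i<k$.

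By \eqref{bases}, the function $\chi^{v^*}$ has order $1$ along $E_0$ and order $v^*(v_1)=e_0/2$ along $E_1$. By Proposition \ref{cone}(ii), $dx$ therefore extends over each half of $E_0$ as a section of the conormal bundle with a single zero, of order $e_0/2$. As $g^*dx=-dx$, the two sections agree up to sign on the overlap. Hence $E_0^2=-e_0$. The same argument with $dy$ and $v'^*(v_{k-1})=e_k/2$ gives $E_k^2=-e_k$.

So $E$ contracts to a cusp, and by Lemma \ref{taut} we may identify $(\tilde W,\iota')$ with $(\tilde X,\iota)$. Proposition \ref{cone}(i) gives an exact sequence
$$0\longrightarrow\eta_*\cO_{\tilde X}(-E)\longrightarrow\cO_W\longrightarrow\cO_\Gamma\longrightarrow0.$$
The left-hand sheaf has $H^0=\mathfrak m_p$. Its $H^1$ injects into $H^1(\tilde X,\cO(-E))=H^1(\tilde X,\omega_{\tilde X})$, which is zero by Grauert--Riemenschneider vanishing. Since $\Gamma\cong\pl$, we conclude that
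\begin{equation}\label{coh}
H^0(W,\cO_W)=\cO_{X,p},\qquad H^1(W,\cO_W)=0.
\end{equation}
In particular there is a contraction $W\to X$ of $\Gamma$.

\smallskip
\emph{The contraction.} We use the following theorem of Riemenschneider \cite{R76} and Knorr--Schneider \cite{KS71}. Let $t$ be a holomorphic function on a complex space $\cW$, and let $\Gamma$ be a compact analytic subset of $t^{-1}(0)$ that can be contracted to a point within that fibre. Then, after shrinking $\cW$ around $\Gamma$, there is a proper map $\Pi\colon\cW\to\cX$ onto a Stein space with $\Pi_*\cO_\cW=\cO_\cX$.

In our case $\Gamma$ is the fibre of $\Pi$ over a point, again called $p$, and $t$ and $\iota'$ descend to the germ $(\cX,p)$. By \eqref{coh}, multiplication by $t$ is surjective on the stalk at $p$ of the coherent sheaf $R^1\Pi_*\cO_\cW$. By Nakayama's lemma this sheaf vanishes near $p$. The fibres of $\Pi$ have dimension at most one there, so $R^2\Pi_*$ vanishes on coherent sheaves. Pushing forward $0\to\cO_\cW\xrightarrow{t-a}\cO_\cW\to\cO_{W_a}\to0$ gives
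$$\Pi_*\cO_{W_a}=\cO_{X_a},\qquad R^1\Pi_*\cO_{W_a}=0,$$
where $X_a$ is the fibre of $\cX$ over $a$.

For $a=0$, this and \eqref{coh} show that $\cX$ is an equivariant deformation of $X$. It is flat because $t$ is not a zero divisor. For $a\neq0$, it shows that $X_a$ has rational singularities, since $W_a$ does. They are Gorenstein because $X$ is, so they are rational double points.

Finally, a reduced fibre $F$ of $\Pi$ is connected and has $H^1(\cO_F)=0$. Thus $\chi(\cO_F)=1$, and $F$ has no free involution. As $\iota'$ is free on $W_a$ for $a\neq0$, it is also free on $X_a$.
\end{proof}

\subsection{Removing the rational double points}
What remains is an instance of openness of versality. To keep track of the involution we argue directly, with a divisibility device in the style of Elkik \cite{El73}.

\begin{proof}[Proof of Theorem \ref{smooth}]
Take $\cX$ from Proposition \ref{glue}. Write $\cO=\cO_{\cX,p}=P/I$, where $P=\C\{x_1,\dots,x_q,t\}$ and the involution sends $x_i$ to $\pm x_i$. Choose an equivariant exact sequence
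$$P^b\xrightarrow{\ \Psi_0\ }P^a\xrightarrow{\ \Phi_0\ }P\longrightarrow\cO\longrightarrow0,$$
with bases of eigenvectors. We use three standard facts \cite[Section II.1]{GLS07}.
\begin{itemize}
\item Series $\Phi=\sum\Phi_is^i$ and $\Psi=\sum\Psi_is^i$ with $\Phi\Psi=0$ define a flat deformation of $\cX$ with parameter $s$.
\item Let $K$ be the quotient of $\operatorname{im}\Psi_0$ by the Koszul relations. If $\Phi\Psi\equiv0$ modulo $s^r$, then $\sum_{0<i<r}\Phi_i\Psi_{r-i}$ induces an element of $\Hom(K,\cO)$.
\item The cokernel $T^2$ of $\Hom(P^a,\cO)\to\Hom(K,\cO)$ is supported where $\cX$ is not a local complete intersection.
\end{itemize}
In our case $T^2$ is supported at $p$, so $t^hT^2=0$ for some $h$.

We may assume that the nonzero fibres are singular. Their singular points then form, with $p$, a curve germ $\Sigma$. The normal sheaf $\mathcal Hom(I,\cO_\cX)$ surjects onto the sheaf $T^1$ of first order deformations of the fibres, which is locally cyclic along $\Sigma\setminus\{p\}$. The involution permutes freely the singular points of a chosen nonzero fibre. On a Stein representative, pick a section of the normal sheaf that generates $T^1$ at one point of each orbit and vanishes at the other. Adding its transform gives an invariant section $\theta$. After shrinking, $\theta$ generates $T^1$ along $\Sigma\setminus\{p\}$.

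We construct equivariant formal series with $\Phi\Psi=0$ and with $\Phi_i,\Psi_i$ divisible by $t^h$ for $i\geq1$. The section $\theta$ gives equivariant $\phi,\psi$ with $\phi\Psi_0+\Phi_0\psi=0$, and we set $(\Phi_1,\Psi_1)=t^h(\phi,\psi)$. Given the terms of order less than $r$, write
$$\sum_{0<i<r}\Phi_i\Psi_{r-i}=t^{2h}\beta.$$
Since $t$ is not a zero divisor in $\cO$, the map $\beta$ also induces an element of $\Hom(K,\cO)$. As $t^hT^2=0$, we can solve $\phi'\Psi_0+\Phi_0\psi'=-t^h\beta$, and averaging makes the solution equivariant. Set $(\Phi_r,\Psi_r)=t^h(\phi',\psi')$.

By Artin's theorem \cite{A68}, a system of analytic equations with a formal solution has a convergent one. The ring $\C\{x,t,s\}$ is free over $\C\{x_1^2,\dots,x_q^2,t,s\}$ on the square-free monomials in the $x_i$, which are eigenvectors. So the conditions that $\Phi\Psi=0$, that $\Phi,\Psi$ be equivariant, and that they have the given values modulo $s^2$ form a finite polynomial system over the smaller ring. We may therefore take $\Phi$ and $\Psi$ convergent. They define an equivariant deformation of $X$ over the $(t,s)$-plane.

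Fix a small $t_0\neq0$. At a singular point $\{f=0\}\subset\C^3$ of $X_{t_0}$, the Kodaira--Spencer class in the direction $s$ is $t_0^h\theta$, which generates $T^1$. So the deformation has the form $f+s\cdot(\text{unit})=0$, and the fibres over $(t_0,s)$ are smooth for small $s\neq0$. The singular points of all the fibres form an analytic set that is finite over the plane. Its image is thus a proper analytic subgerm of $(\C^2,0)$. Restricting to a general line through the origin gives an equivariant smoothing.
\end{proof}

Together with Theorem \ref{half}, this proves Theorem \ref{main}.

\begin{ex}
Suppose that $E$ has two components, so $k=1$. Then $(v,v')$ is a basis, $Q=\C^2$, and $\ell=\frac12(e_0+e_1)+2$. The surface $V$ is the plane with its two axes identified, whose ring has generators in degrees $1,2,3$. So $S$ is a del Pezzo surface of degree one, with an $A_{\ell-1}$ point at $o$. This forces $\ell\leq9$, that is, the multiplicity $e_0+e_1-4$ is at most $10$. This is the bound that appears in \cite[Corollary 0.3]{Si22}.
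\end{ex}

\begin{thebibliography}{GHK15}

\bibitem[A62]{A62} M. Artin, \emph{Some numerical criteria for contractability of curves on algebraic surfaces}, Amer. J. Math. 84 (1962), 485--496.

\bibitem[A68]{A68} M. Artin, \emph{On the solutions of analytic equations}, Invent. Math. 5 (1968), 277--291.

\bibitem[El73]{El73} R. Elkik, \emph{Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'Ecole Norm. Sup. (4) 6 (1973), 553--603.

\bibitem[En18]{En18} P. Engel, \emph{Looijenga's conjecture via integral-affine geometry}, J. Differential Geom. 109 (2018), 467--495.

\bibitem[FM83]{FM83} R. Friedman and R. Miranda, \emph{Smoothing cusp singularities of small length}, Math. Ann. 263 (1983), 185--212.

\bibitem[GLS07]{GLS07} G.-M. Greuel, C. Lossen and E. Shustin, \emph{Introduction to singularities and deformations}, Springer, 2007.

\bibitem[GHK15]{GHK15} M. Gross, P. Hacking and S. Keel, \emph{Mirror symmetry for log Calabi--Yau surfaces I}, Publ. Math. IH\'ES 122 (2015), 65--168.

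\bibitem[J23]{J23} Y. Jiang, \emph{Equivariant smoothing of cusp singularities}, arXiv:2302.00637.

\bibitem[KS71]{KS71} K. Knorr and M. Schneider, \emph{Relativexzeptionelle analytische Mengen}, Math. Ann. 193 (1971), 238--254.

\bibitem[K91]{K91} J. Koll\'ar, \emph{Flips, flops, minimal models, etc.}, Surveys in Differential Geometry 1 (1991), 113--199.

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[KSB88]{KSB88} J. Koll\'ar and N. Shepherd-Barron, \emph{Threefolds and deformations of surface singularities}, Invent. Math. 91 (1988), 299--338.

\bibitem[La73]{La73} H. Laufer, \emph{Taut two-dimensional singularities}, Math. Ann. 205 (1973), 131--164.

\bibitem[L81]{L81} E. Looijenga, \emph{Rational surfaces with an anticanonical cycle}, Ann. of Math. 114 (1981), 267--322.

\bibitem[NW03]{NW03} W. Neumann and J. Wahl, \emph{Universal abelian covers of quotient-cusps}, Math. Ann. 326 (2003), 75--93.

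\bibitem[PS26]{PS26} H. Park and D. Shin, \emph{$\mathbb Q$-Gorenstein smoothings of quotient-cusp singularities}, arXiv:2612.16028.

\bibitem[P74]{P74} H. Pinkham, \emph{Deformations of algebraic varieties with $\mathbb G_m$ action}, Ast\'erisque 20 (1974).

\bibitem[R76]{R76} O. Riemenschneider, \emph{Familien komplexer R\"aume mit streng pseudokonvexer spezieller Faser}, Comment. Math. Helv. 51 (1976), 547--565.

\bibitem[Si22]{Si22} A. Simonetti, \emph{$\Z/2\Z$-Equivariant smoothings of cusp singularities}, arXiv:2201.02871.

\bibitem[St95]{St95} J. Stevens, \emph{Degenerations of elliptic curves and cusp singularities}, arXiv:alg-geom/9512014.

\end{thebibliography}

\end{document}
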